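\documentclass[twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Latent-heat rectification and the melting of solid $^4$He by an acoustic pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrasound pulse incident on the rough solid-superfluid interface of $^4$He melts more solid than its radiation pressure can explain. The excess has been ascribed to Richtmyer-Meshkov mixing, with a fitted amplitude. We derive an excess melting from two-fluid hydrodynamics and the known growth coefficient $K(T)$, with no adjustable parameter. Latent heat warms the interface while it freezes and cools it while it melts. Since $K$ falls steeply with temperature, each acoustic cycle ends in net melting. We obtain this melting in closed form, to first order in the acoustic power. For either direction of incidence it varies by less than a factor of two between 0.7 and 1.0K, where $K$ changes twentyfold. It reverses the motion driven from the solid side at 0.78K, compared with 0.75K observed and 1.3K from radiation pressure alone. We also prove, within the linear theory of the accelerated interface, that all undulations decay under these conditions. The sublinear power dependence reported at 1.2K remains unexplained.
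\end{abstract}

\pacs{67.80.-s,68.08.-p,43.35.+d,47.20.-k}

\maketitle

A pulse of ultrasound displaces the rough interface between solid and superfluid $^4$He \cite{nomura,suzuki}. Sound arriving from the liquid melts the crystal. Sound arriving from the crystal makes it grow below an inversion temperature $T_i\simeq0.75$K, and melts it above $T_i$. Radiation pressure explains the motion at low temperature, and has since become a tool for manipulating these crystals \cite{later}. It leaves over an excess of melting, which appears for both directions of incidence and depends little on temperature. Our aim is to obtain such an excess from the equations of motion.

The usual description \cite{nomura} gives, for a pulse of duration $\tau$, the displacement
\begin{equation}
h_P=\frac{K(T)\,P\,\tau}{\rho_c},\qquad P=E_c-E_l . \label{hP}
\end{equation}
The indices $c,l$ denote crystal and liquid, $E$ is the mean acoustic energy density, and $h_P>0$ means growth. We write $\rho$, $c$ and $Z=\rho c$ for density, sound velocity and impedance, put $\delta\rho=\rho_c-\rho_l$, and set $k_B=1$. If sound of intensity $I$ arrives from phase 1, with pressure reflection coefficient $R$, then
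\begin{equation}
E_1=\frac{I}{c_1}\left(1+|R|^2\right),\quad
E_2=\frac{I}{c_2}\frac{Z_1}{Z_2}|1+R|^2 . \label{E}
\end{equation}
The growth coefficient is limited by phonons and rotons \cite{bowley,nomura},
\begin{equation}
K^{-1}=AT^4+Be^{-\Delta/T}, \label{K}
\end{equation}
with $A=0.03\,$m\,s$^{-1}$K$^{-4}$, $B=2400\,$m/s and $\Delta=7.2$K. In the experiment $I=144\,$W/m$^2$, $\tau=1\,$ms and $\omega/2\pi=9.9\,$MHz. Refs.~\cite{nomura,gov} take the transmitted intensity to be $I(1-|R|^2)$, which puts the sign change of $P$ at 1.3K. Allowing for absorption at the interface, as Eq.~(\ref{E}) does, moves it still higher.

Gov \cite{gov} attributed the excess to Richtmyer-Meshkov (RM) mixing at the accelerated interface. He subtracted from $h_P$ a constant depth, which comes to $26\,\mu$m for his parameters. To fit the data he needed an interface slope $ka_0\sim20$ and a gap $\Delta=7.5$K. Burmistrov, Dubovskii and Tsymbalenko \cite{burm} later derived the linear equation for undulations of an accelerated interface, which includes the RM and Faraday \cite{saarloos} instabilities but gives no mean melting. The closest antecedent of our mechanism is the linear theory of Castaing and Nozi\`eres \cite{castaing}, who showed that sound drives an alternating melting and freezing which emits second sound. To our knowledge, the effect of this temperature oscillation on the mean growth rate has not been considered. Rectification of an alternating phase change is known in a different setting, for vapor bubbles in a sound field \cite{wang}.

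Our main result is the following. For the model defined below, and to first order in $I$, the displacement is $h=h_P-h_m$, where
\begin{equation}
h_m=\frac{4\rho_l\rho_c}{\delta\rho^2}\,
\frac{I\tau}{Z_1}\,\frac{\Lambda}{c_*\,|1+x|^2},
\qquad \Lambda=\frac{d\ln K^{-1}}{d\ln S}, \label{main}
\end{equation}
\begin{equation}
\frac1{c_*}={\rm Re}\,\frac1W,\quad
W=\left[c_{II}^2-i\omega\big(\sqrt\nu+\sqrt D\,\big)^2\right]^{1/2}. \label{W}
\end{equation}
Here $S(T)$ is the entropy per unit volume of the liquid and $c_{II}$ is the velocity of second sound. The coefficients $\nu$ and $D$ are the longitudinal kinematic viscosity and the thermal diffusivity of the normal fluid, and ${\rm Re}\,W>0$. The number $x$, given in Eq.~(\ref{x}), is the ratio of the interface resistance to the acoustic impedance.

Since $K^{-1}$ and $S$ both increase with temperature, $h_m>0$: the new term is a melting, whichever side the sound comes from. It is also insensitive to temperature. The size of $K$ enters only through $x$, which is small near $T_i$, and $\Lambda\simeq1$ because $K^{-1}$ and $S$ contain the same roton Boltzmann factor. Finally, $h_P$ and $h_m$ are both proportional to $I\tau$, so the predicted $T_i$ does not depend on the calibration of the acoustic power.

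We now define the model. The crystal fills $z<\zeta(t)$, and $u_{c,l}$ are the mass velocities of the two phases. The growth rate $V$ is the mass flux through the interface divided by the equilibrium density $\rho_c$. We make four assumptions.

(i) The crystal is elastic, and is under hydrostatic stress when at rest. Its entropy, and the heat that enters it, are negligible.

(ii) The liquid obeys the two-fluid equations \cite{khal}, with normal density $\rho_n\ll\rho_l$, shear viscosity $\eta$ and thermal conductivity $\kappa$. Thermal expansion, second viscosity and the damping of first sound are neglected. At the interface the normal velocity is $v_n=\dot\zeta$.

(iii) The growth law is linear,
\begin{equation}
V=K(T+\theta_0)\,(\Phi_l-\Phi_c), \label{law}
\end{equation}
\[
\Phi_l=\mu_l+\tfrac12v_s^2-v_s\dot\zeta,\qquad
\Phi_c=\mu_c+\tfrac12u_c^2-u_c\dot\zeta .
\]
Here $v_s$ is the superfluid velocity, the $\mu$'s are chemical potentials per unit mass measured from equilibrium, and $T+\theta_0(t)$ is the temperature of the liquid at the interface.

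(iv) The beam is wide compared with the wavelength, and with the thermal layer in which second sound is absorbed (a few microns at most). It is surrounded by vortex-free liquid at rest and in phase equilibrium, which holds the mean temperature outside the layer at $T$.

The conditions $v_n=\dot\zeta$ and (\ref{law}) are Eqs.~(4) and (7) of Ref.~\cite{burm}. Our one addition is to evaluate $K$ at the instantaneous temperature. This is appropriate when the roton collision time $\tau_r$ satisfies $\omega\tau_r\ll1$, since the rotons that resist the growth then come from a gas in local equilibrium.

The first step is to find the mean driving force, to second order in the sound amplitude. We must check that the thermal layer adds nothing to the radiation pressure. Let $p$ be the excess normal pressure and $\Pi$ the excess momentum flux through the moving interface, which is the same on both sides. Uniaxial compression of the crystal gives
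\[
\mu_c=\frac p{\rho_c}-\frac{p^2}{2\rho_c^2c_c^2},\qquad
\Pi=p+\rho_cu_c(u_c-\dot\zeta).
\]
Hence $\Pi=\rho_c\Phi_c+p^2/(2\rho_cc_c^2)+\rho_cu_c^2/2$. Averaging over a period,
\begin{equation}
\langle\Pi\rangle=\rho_c\langle\Phi_c\rangle+E_c . \label{Pic}
\end{equation}

In the liquid, both the momentum equation and the superfluid equation $\partial_tv_s+\partial_z(\mu_l+v_s^2/2)=0$ are conservation laws. We integrate them from $\zeta(t)$ to a plane just outside the thermal layer. The fluxes entering at the interface are $\Pi$ and $\Phi_l$, and the integrals are periodic to this order. The mean fluxes at the interface therefore equal those at the outer plane,
\[
\langle\Pi\rangle=\langle p+\rho_lu_l^2\rangle,\qquad
\langle\Phi_l\rangle=\langle\mu_l+\tfrac12u_l^2\rangle .
\]
At that plane only first sound oscillates, and the mean temperature is $T$. Thus $\langle\mu_l\rangle=\langle p\rangle/\rho_l-\langle p^2\rangle/(2\rho_l^2c_l^2)$, and
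\begin{equation}
\langle\Pi\rangle=\rho_l\langle\Phi_l\rangle+E_l . \label{Pil}
\end{equation}

The time average of the three-dimensional superfluid equation shows that $\langle\mu_l+v_s^2/2\rangle$ is uniform in space. It vanishes outside the beam, so $\langle\Phi_l\rangle=0$. Equations (\ref{Pic}) and (\ref{Pil}) then give $\rho_c\langle\Phi_l-\Phi_c\rangle=P$, or, by Eq.~(\ref{law}),
\begin{equation}
\left\langle\frac{V}{K(T+\theta_0)}\right\rangle=\frac P{\rho_c}. \label{balance}
\end{equation}

The radiation pressure thus fixes the mean of $V/K$, whereas the experiment measures the mean of $V$. Let $\theta$ be the local temperature deviation, $C=T\,dS/dT$ the heat capacity, and $y=C\theta/(TS)$ the fractional change of the entropy density. To first order $K^{-1}(T+\theta_0)=K^{-1}(T)(1+\Lambda y_0)$, where $y_0$ is the value of $y$ at the interface. Equation (\ref{balance}) becomes
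\begin{equation}
\langle V\rangle=\frac{KP}{\rho_c}-\Lambda\langle Vy_0\rangle . \label{mean}
\end{equation}
The last term is of the same order in $I$ as the first, and it is missing from Eq.~(\ref{hP}). It can be evaluated from the linear solution alone.

The second step is to solve for the thermal layer. To first order, mass conservation gives the velocity of the interface relative to the liquid,
\begin{equation}
w\equiv\dot\zeta-u_l=\frac{\rho_c}{\rho_l}V,\qquad
u_c-u_l=\frac{\delta\rho}{\rho_l}V . \label{mass}
\end{equation}
With $v=v_n-u_l$, the linearized two-fluid equations are
\begin{equation}
\partial_ty+\partial_zv=D\,\partial_z^2y,\qquad
\partial_tv+c_{II}^2\,\partial_zy=\nu\,\partial_z^2v, \label{lin}
\end{equation}
where $c_{II}^2=TS^2/(C\rho_n)$, $\nu=4\eta/(3\rho_n)$ and $D=\kappa/C$. At $z=0$ the liquid receives all the latent heat, so $v-D\,\partial_zy=w$. For the other boundary condition we write $v=sw$. Our model has $s=1$, and we keep $s$ general for a moment in order to test the sensitivity to this choice.

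A mode $y=y_je^{i\omega(z/b_j-t)}$ of Eqs.~(\ref{lin}) has
\begin{gather}
v_j=(b_j+i\omega D/b_j)\,y_j, \nonumber\\
(b_j^2+i\omega D)(b_j^2+i\omega\nu)=c_{II}^2b_j^2 . \label{disp}
\end{gather}
No root is real, since the imaginary part of Eq.~(\ref{disp}) would force $b_j=0$, which is not a root. Exactly two roots $b_1,b_2$ therefore have ${\rm Im}\,b_j<0$ and decay into the liquid. They satisfy
\[
b_1^2+b_2^2=c_{II}^2-i\omega(\nu+D),\qquad b_1b_2=-i\omega\sqrt{\nu D}.
\]
The sign of the product is evident at $c_{II}=0$, and holds for all $c_{II}$ by continuity. It follows that $(b_1+b_2)^2=W^2$. Both $b_1+b_2$ and its square have negative imaginary part, so the real part of $b_1+b_2$ is positive and $b_1+b_2=W$.

The boundary conditions read
\[
\sum_jb_jy_j=w,\qquad i\omega D\sum_j\frac{y_j}{b_j}=(s-1)w .
\]
We multiply the identity $W=b_j+b_1b_2/b_j$ by $y_j$ and sum over $j$. This gives
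\begin{equation}
y_0=\frac wW\left[1+(1-s)\sqrt{\nu/D}\right]. \label{y0}
\end{equation}
From here on $s=1$, so that $y_0=w/W$. For weak damping this is the compression $w/c_{II}$ in front of a piston that radiates second sound.

We also need the stress of the normal fluid on the interface, $F=S\theta-(4\eta/3)\partial_zv$. By the second of Eqs.~(\ref{lin}), $F=\rho_n\sum_jb_jv_j=\rho_n\sum_j(b_j^2+i\omega D)y_j$. Substituting $b_j^2=Wb_j-b_1b_2$, we find
\begin{equation}
F=\rho_nUw,\qquad U=\frac{c_{II}^2-i\omega(\nu+\sqrt{\nu D})}{W}. \label{U}
\end{equation}

The third step is to match this layer to the incident sound, following Ref.~\cite{castaing}. The thermal modes carry no mass current, so the total normal pressure $p$ is continuous through the layer. At the interface $\mu_l=(p-F)/\rho_l$ and $\mu_c=p/\rho_c$, and the linearized growth law is
\begin{equation}
\frac{\delta\rho}{\rho_l\rho_c}\,p=\left(\frac1K+\frac{\rho_c\rho_n}{\rho_l^2}U\right)V . \label{pV}
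\end{equation}
For an incident wave of velocity amplitude $u_0=\sqrt{2I/Z_1}$, arriving from either side,
\[
u_c-u_l=2u_0-p\,(Z_c^{-1}+Z_l^{-1}).
\]
We combine this with Eqs.~(\ref{mass}) and (\ref{pV}), and use $p=(1+R)Z_1u_0$. The complex amplitude $V_0$ of the growth rate and the reflection coefficient are then
\begin{equation}
V_0=\frac{2\rho_lu_0}{\delta\rho\,(1+x)},\qquad
1+R=\frac{2Z_2}{Z_1+Z_2}\,\frac{x}{1+x}, \label{V0}
\end{equation}
\begin{equation}
x=\frac{\rho_l^2\rho_c}{\delta\rho^2}\left(\frac1{Z_c}+\frac1{Z_l}\right)
\left(\frac1K+\frac{\rho_c\rho_n}{\rho_l^2}U\right). \label{x}
\end{equation}
Equations (\ref{mass}) and (\ref{y0}) give $\langle Vy_0\rangle=\rho_c|V_0|^2/(2\rho_lc_*)$. Inserting this in Eq.~(\ref{mean}) and multiplying by $\tau$, we arrive at Eq.~(\ref{main}).

The effect is large for two reasons. The density jump is small, so the interface oscillates up to 19 times faster than the matter in the incident wave, reaching $|V_0|\sim1\,$m/s. Second sound is slow, so this motion compresses the roton gas by as much as 5\%. That is enough to matter, yet small enough to justify the expansion.

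We have taken the interface to be flat, and must ask whether an RM-type instability invalidates this. Treating the liquid as incompressible, Ref.~\cite{burm} finds that an undulation of wavenumber $k$ and amplitude $a$ obeys
\begin{equation}
\frac{\rho_{ef}}k\,\ddot a+\frac{\rho_c}K\,\dot a
+\left[\sigma k^2+\delta\rho\,g-\rho_{ef}\dot V\right]a=0 . \label{und}
\end{equation}
Here $\sigma$ is the surface stiffness, $K=K(T)$, and $\rho_{ef}=\rho_n+(\delta\rho+\rho_n)^2/(\rho_l-\rho_n)$. The equation holds in the frame of the crystal, so we replace the gravitational acceleration $g$ by $g+\dot u_c$. It then has the form
\[
M\ddot a+\Gamma\dot a+(Q+G\cos\omega t)\,a=0,
\]
with $M,\Gamma,Q>0$ and $0\le G\le\omega(\rho_{ef}|V_0|+\delta\rho\,|u_c|)$.

We claim that {\em if $2G<\Gamma\omega$, every solution decays exponentially, whatever the values of $M$ and $Q$.} The two Floquet multipliers are real or complex conjugate, and their product is $e^{-2\pi\Gamma/(M\omega)}<1$. At $G=0$ both lie inside the unit circle. As $G$ increases, a multiplier can therefore reach the circle only at $\pm1$. There is then a real nonzero solution with $a(t+2\pi/\omega)=\pm a(t)$.

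Suppose this solution has no zero. Dividing the equation by $a$ and averaging gives $M\langle(\dot a/a)^2\rangle+Q=0$, which is impossible. The solution thus vanishes at both ends of some interval of length $2\pi/\omega$, and Wirtinger's inequality gives $\langle\dot a^2\rangle\ge(\omega/2)^2\langle a^2\rangle$. Multiplying the equation by $\dot a$ and averaging, we get
\[
\Gamma\langle\dot a^2\rangle=-G\langle a\dot a\cos\omega t\rangle
\le G\sqrt{\langle a^2\rangle\langle\dot a^2\rangle}
\le\frac{2G}\omega\langle\dot a^2\rangle .
\]
Hence $2G\ge\Gamma\omega$, which proves the claim.

In the experiment $|V_0|\le1.28\,$m/s and $|u_c|\le2u_0\le0.136\,$m/s. With the material constants given below, $2G/(\Gamma\omega)$ is less than 0.7 at 0.7K, and this bound falls steadily to 0.05 at 1.2K. According to Eq.~(\ref{und}), small undulations of every wavelength therefore decay throughout this range. The repeated accelerations do not accumulate, contrary to what the mixing picture \cite{gov} requires.

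To compare Eq.~(\ref{main}) with experiment we treat the normal fluid as a roton gas \cite{khal}. With $\epsilon=\Delta/T$,
\begin{gather*}
n=\frac{2p_0^2\sqrt{m^*T}}{(2\pi)^{3/2}\hbar^3}\,e^{-\epsilon},\qquad
\rho_n=\frac{np_0^2}{3T},\\
S=n\left(\epsilon+\tfrac32\right),\qquad
C=n\left(\epsilon^2+\epsilon+\tfrac34\right).
\end{gather*}
The roton viscosity and conductivity \cite{khal} give, to leading order in $1/\epsilon$,
\[
\nu=\frac{4T\tau_r}{15m^*},\qquad D=\frac{T\tau_r}{3m^*}.
\]
We use the measured relaxation time $\tau_r=8.5\times10^{-14}\,T^{-1/3}e^{\epsilon}\,$s, with $T$ in kelvin \cite{lea}, for which $\omega\tau_r<0.2$ above 0.7K. Near the melting pressure $p_0/\hbar=2.05\,$\AA$^{-1}$ and $m^*\simeq0.11m_4$ \cite{godfrin}. The densities are $\rho_l=172.5$ and $\rho_c=190.8\,$kg/m$^3$ \cite{balibar}, and the sound velocities are $c_l=365$ and $c_c=475\,$m/s \cite{nomura}. We take $K$ from Eq.~(\ref{K}) with $\Delta=7.2$K, unchanged.

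\begin{table}
\caption{The radiation-pressure displacement $h_P$ and the rectified melting $h_m$, in $\mu$m, for the pulse of Ref.~\cite{nomura}. The net displacement is $h_P-h_m$. In this range $\Lambda$ rises from 0.99 to 1.05.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccrrrr}
$T$ & $K^{-1}$ & $c_*$ & $|1+x|^2$ & \multicolumn{2}{c}{from crystal} & \multicolumn{2}{c}{from liquid}\\
(K) & (m/s) & (m/s) & & $h_P$ & $h_m$ & $h_P$ & $h_m$\\
\hline
0.70 & 0.089 & 73 & 1.11 & 34.2 & 7.6 & $-43.7$ & 10.9\\
0.75 & 0.172 & 53 & 1.20 & 17.1 & 9.9 & $-21.6$ & 14.3\\
0.80 & 0.308 & 39 & 1.36 & 9.0 & 12.0 & $-11.2$ & 17.3\\
0.90 & 0.825 & 23 & 2.06 & 2.8 & 13.6 & $-3.4$ & 19.6\\
1.00 & 1.82 & 16 & 3.90 & 0.9 & 10.3 & $-1.1$ & 14.8\\
1.10 & 3.49 & 15 & 8.43 & 0.3 & 5.2 & $-0.4$ & 7.5\\
1.20 & 6.01 & 16 & 18.6 & 0.1 & 2.3 & $-0.2$ & 3.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are listed in Table~\ref{tab}. For sound from the crystal, growth turns into melting at
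\begin{equation}
T_i=0.78\,{\rm K},
\end{equation}
close to the observed 0.75K. Between 0.7 and 1.0K, $h_P$ falls by a factor of almost 40. Over the same range $h_m$ stays at $11$--$20\,\mu$m for sound from the liquid and $8$--$14\,\mu$m for sound from the crystal. This has the sign and the weak temperature dependence of the excess. Its size is 30--75\% of the $26\,\mu$m fitted in Ref.~\cite{gov}. We compare only with this fitted depth and with the reported $T_i$, and have not reanalyzed the individual data points.

The accuracy of these numbers is limited by the assumptions, whose effect we can only estimate. The main uncertainty is the boundary condition on $v_n$. If the lattice held the normal fluid at rest ($s=0$), Eq.~(\ref{y0}) would make $y_0$ larger by a factor of 1.9. Applied to the table, this factor gives $h_m=14$--$37\,\mu$m between 0.7 and 1.0K, and $T_i\simeq0.745$K. Kinetic corrections to the hydrodynamics are of relative order $\sqrt{\omega\tau_r}$, about 0.3 near $T_i$. We have also left out the thermal phonons and the finite relaxation time of the roton number.

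An intrinsic nonlinearity of the growth law, $V\to V+V^2/V_1$ in Eq.~(\ref{law}), would add $\rho_l/(\rho_cV_1)$ to $\Lambda/c_*$. The scale $V_1$ is not known. If it is the roton thermal velocity $\sqrt{T/m^*}\simeq120\,$m/s, the correction is about 30\% at 0.8K. The pressure dependence of $K$, of order $\epsilon p/(\rho_lc_l^2)$, changes $h_m$ by 5\% or less. Setting up the mean counterflow that removes the dissipated heat, for a beam of radius $r_0\ll c_{II}\tau$, adds a fraction of order $\rho_nc_*r_0/(TS\tau)$. This is 5\% per millimeter of radius at 0.8K.

The inversion temperature is robust against all such corrections, because $h_P$ is exponential in $1/T$. Doubling or halving $h_m$ moves $T_i$ only to 0.74K or 0.83K.

The theory falls short at the highest temperatures. At 1.2K it gives only $2$--$3\,\mu$m, well below the constant depth of Ref.~\cite{gov}. It is also linear in $I$, whereas the depths measured at 1.2K \cite{nomura0} were found in Ref.~\cite{gov} to follow $\sqrt I$. We have no explanation for that trend. It cannot be the weak-drive limit of any smooth response, since reversing the sign of $u_0$ only shifts the drive by half a period, so that the mean displacement is even in $u_0$.

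In conclusion, radiation pressure gives only part of the mean motion of the interface at first order in the acoustic power. The remainder, Eq.~(\ref{main}), arises because the latent heat modulates the growth coefficient in step with the growth rate. It always melts the crystal, needs no instability and no fitted constant, and reduces the error in the inversion temperature from more than 0.5K to 0.03K.

Several measurements could test this mechanism. The most direct is a change of frequency, on which the RM depth does not depend and $h_P$ depends very little. At 1MHz, Eq.~(\ref{main}) makes $h_m$ about 3.5 times larger at 0.75K and lowers $T_i$ to 0.71K. At equal intensity, the excess melting from the liquid side should be $Z_c/Z_l=1.44$ times that from the crystal side. Less mobile orientations should invert at lower temperature: reducing $K$ by the measured anisotropy factor of 2.5 \cite{bodensohn} lowers $T_i$ by about 0.05K. Finally, near 0.8K the displacement should be linear in $I$, with $T_i$ independent of the power.

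\begin{thebibliography}{99}
\bibitem{nomura} R. Nomura, Y. Suzuki, S. Kimura and Y. Okuda, {\em Phys. Rev. Lett.} {\bf 90} (2003) 075301. We use the formulas and parameters of this work as quoted in Ref.~\cite{gov}.
\bibitem{suzuki} Y. Suzuki, S. Kimura, M. Maekawa, M. Ueno, R. Nomura, Y. Okuda and S. Burmistrov, ``Melting and growth of solid $^4$He by ultrasound'', Proceedings of LT23 (2002).
\bibitem{later} R. Nomura, S. Kimura, F. Ogasawara, H. Abe and Y. Okuda, {\em Phys. Rev. B} {\bf 70} (2004) 054516; R. Nomura and Y. Okuda, {\em Rev. Mod. Phys.} {\bf 92} (2020) 041003.
\bibitem{bowley} R.M. Bowley and D.O. Edwards, {\em J. Physique} {\bf 44} (1983) 723.
\bibitem{gov} N. Gov, arXiv:cond-mat/0302183 (2003).
\bibitem{burm} S.N. Burmistrov, L.B. Dubovskii and V.L. Tsymbalenko, {\em Phys. Rev. E} {\bf 79} (2009) 051606; arXiv:1001.1887.
\bibitem{saarloos} W. van Saarloos and J.D. Weeks, {\em Phys. Rev. Lett.} {\bf 74} (1995) 290.
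\bibitem{castaing} B. Castaing and P. Nozi\`eres, {\em J. Physique} {\bf 41} (1980) 701.
\bibitem{wang} T. Wang, ``Rectified heat transfer'', {\em J. Acoust. Soc. Am.} {\bf 56} (1974) 1131.
\bibitem{khal} I.M. Khalatnikov, {\em An Introduction to the Theory of Superfluidity}, Benjamin, New York (1965).
\bibitem{lea} M.J. Lea and P. Fozooni, ``Transverse acoustic impedance of He II under pressure'', {\em J. Low Temp. Phys.} (1984).
\bibitem{godfrin} H. Godfrin {\em et al.}, {\em Phys. Rev. B} {\bf 103} (2021) 104516; arXiv:2012.09067.
\bibitem{balibar} S. Balibar, H. Alles and A.Ya. Parshin, {\em Rev. Mod. Phys.} {\bf 77} (2005) 317.
\bibitem{nomura0} R. Nomura, M. Maekawa, Y. Suzuki, Y. Okumura and Y. Okuda, {\em J. Low Temp. Phys.} {\bf 126} (2002) 39.
\bibitem{bodensohn} J. Bodensohn, K. Nicolai and P. Leiderer, {\em Z. Phys. B} {\bf 64} (1986) 55.
\end{thebibliography}

\end{document}
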